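\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The reinforced limit from one energy identity]
{The reinforced limit of a MEMS model\\ from one energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauren\c{c}ot, Nik and Walker proved that the electrostatic energy of a
MEMS device with a thin insulating layer $\Gamma$-converges to a
Dirichlet--Robin energy. We give a short, self-contained proof. After the
layer is stretched to unit thickness and its coefficient is frozen, the
energy equals the limit energy plus two squares. Dropping the squares gives
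the lower bound. Subtracting a test function supported in the layer gives
the upper bound. The proof needs no regularity of the cross-section and no
segment property.
\end{abstract}

\maketitle

\section{Known results and what is new}

A thin layer whose conductivity is proportional to its thickness produces a
Robin condition in the limit. For smooth domains this was proved by Brezis,
Caffarelli and Friedman \cite{BCF} using elliptic estimates, and by Acerbi
and Buttazzo \cite{AB} using $\Gamma$-convergence. The survey \cite{CNT}
describes these results and the earlier work of Sanchez-Palencia. Antil,
Kaltenbach and Kirk \cite{AKK} treat Lipschitz domains whose insulated
boundary is piecewise flat.

Lauren\c{c}ot, Nik and Walker \cite[Theorem~3.1]{LNW} identified the
$\Gamma$-limit for a microelectromechanical system (MEMS) in which an
elastic plate lies above the layer. The results above do not cover this
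setting. The gap between plate and layer need not be Lipschitz, and
inhomogeneous Dirichlet data are imposed on the whole boundary, including
the sides of the layer. The proof in \cite{LNW} is the simplest that I know
of. The sequel \cite{LNW2} builds on it to let the plate vary with the
thickness, in one horizontal dimension. That extension is not considered
here.

For the lower bound, \cite{LNW} constructs weighted traces, proves a
multiplicative trace inequality, and deduces strong convergence of traces.
The main work is the upper bound. The optimal potential in the layer is
affine in the vertical variable $z$. In general it is not admissible,
because it lacks horizontal derivatives and has the wrong values on the
sides. In \cite{LNW} it is repaired by an explicit formula with a cut-off
at distance $\sqrt\delta$ from the sides, where $\delta$ is the thickness.
The derivatives of this formula are then estimated term by term.

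\subsection*{What is new}
We prove the full theorem without that trace theory, that formula or those
estimates. Both bounds come from the exact identity \eqref{key} below. The
identity shows that the affine profile need only be approximated in the
seminorm $\|\partial_z\,\cdot\,\|_{L_2}$ on a \emph{fixed} layer. This
seminorm detects neither horizontal regularity nor the values on the sides,
so the density of test functions in $L_2$ is enough. As by-products, we
remove the $C^2$ assumption on the cross-section, the segment property, and
the flux condition on the data. We also obtain strong $H^1$ convergence of
minimizers, where \cite[Corollary~3.4]{LNW} states weak convergence.

The individual tools are classical. Stretching a thin region is the
standard device of plate theory \cite{CD} and is also used for soft
adhesive layers \cite{GKL}. One square in \eqref{key} is the defect in the
Cauchy--Schwarz inequality across the layer, which underlies the lower
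bounds in \cite{AB,LNW}. Reflection across the interface is also used in
\cite{LNW}. Lemma~\ref{dense} is du Bois-Reymond's argument with a
parameter. No result of \cite{LNW} is used in the proof.

\section{The theorem}

We place the interface at $z=0$. Let $D\subset\R^n$ be any bounded open
set. Let $g\in C(\overline D)$ satisfy $0\le g\le M$ and $g\not\equiv0$.
For $0<\delta\le1$ put
\begin{align*}
\Omega&=\{(x,z)\in D\times\R:\ 0<z<g(x)\},
 & R_\delta&=D\times(-\delta,0),\\
\Omega_\delta&=\{(x,z)\in D\times\R:\ -\delta<z<g(x)\},
 & R&=R_1.
\end{align*}
Up to a null set, $\Omega_\delta=\Omega\cup R_\delta$. Let $C_B^1$ consist
of the functions in $C^1(\overline\Omega)$ that vanish wherever
$x\in\partial D$ or $z=g(x)$. Let $H_B^1$ be its closure in $H^1(\Omega)$.
Fix a bounded open set $Q\supset\Omega_1$. Extension by zero makes $H_B^1$
and $H_0^1(\Omega_\delta)$ subspaces of $L_2(Q)$.

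For $\vartheta\in H_B^1$ and $f\in L_2(R)$ define
\[
T\vartheta(x)=-\int_0^{g(x)}\partial_z\vartheta(x,z)\,dz,
\qquad
\av f(x)=\int_{-1}^0f(x,z)\,dz .
\]
By Cauchy--Schwarz, both maps are bounded into $L_2(D)$. For
$\vartheta\in C_B^1$, the function $T\vartheta$ equals $\vartheta(\cdot,0)$
on $\{g>0\}$ and $0$ on $\{g=0\}$. Thus $T$ is the trace on the interface,
that is, the continuous extension of these boundary values to $H_B^1$.

Define the squeezing operator
\[
(S_\delta v)(x,z)=
\begin{cases}
v(x,z),&z\ge0,\\
v(x,z/\delta),&z<0.
\end{cases}
\]
Let $\sigma\in C(\overline R)$ be positive, and set $s(x)=\sigma(x,0)$. The
boundary data are given by a function $k$ with $k|_\Omega\in H^1(\Omega)$
and $k|_R\in H^1(R)$. The energies are
\begin{align*}
G_\delta[\vartheta]&=\frac12\int_\Omega|\nabla(\vartheta+k)|^2
 +\frac\delta2\int_{R_\delta}\sigma\,|\nabla(\vartheta+S_\delta k)|^2,
 &&\vartheta\in H_0^1(\Omega_\delta),\\
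G[\vartheta]&=\frac12\int_\Omega|\nabla(\vartheta+k)|^2
 +\frac12\int_D s\,\big|T\vartheta+\av{\partial_zk}\big|^2,
 &&\vartheta\in H_B^1 .
\end{align*}
Both are $+\infty$ elsewhere in $L_2(Q)$.

\begin{theorem}\label{main}
As $\delta\to0$, $G_\delta$ $\Gamma$-converges to $G$ in $L_2(Q)$. More
precisely:
\begin{enumerate}
\item[(i)] If $\vartheta_\delta\to\vartheta$ in $L_2(Q)$, even only weakly,
then $G[\vartheta]\le\liminf G_\delta[\vartheta_\delta]$.
\item[(ii)] For every $\vartheta\in L_2(Q)$ there are
$\vartheta_\delta\to\vartheta$, strongly in $L_2(Q)$, with
$G_\delta[\vartheta_\delta]\to G[\vartheta]$.
\end{enumerate}
\end{theorem}

\subsection*{This contains Theorem 3.1 of \cite{LNW}}
In that paper the interface is at height $-H<0$, and the plate is the graph
of $u\in H_0^1(D)\cap C(\overline D)$ with $u\ge-H$. The data are $C^2$
functions $h(x,z,w)$ and $h_b(x,z,w)$ that agree at $z=-H$. Translate
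upwards by $H$, and take $g=u+H$, $Q=D\times(-1,M+H)$ and
\[
k(x,z)=
\begin{cases}
h(x,z-H,u(x))&\text{in }\Omega,\\
h_b(x,z-H,u(x))&\text{in }R.
\end{cases}
\]
Since $u\in H^1(D)$ is bounded, both pieces are in $H^1$ by the chain rule.
In the notation of \cite{LNW}, the translates of $h_u$ and $h_{u,\delta}$
are $k|_\Omega$ and $S_\delta k$, and
\[
\av{\partial_zk}(x)=h_b(x,-H,u(x))-h_b(x,-H-1,u(x))
=(h_u-\mathfrak h_u)(x,-H).
\]
Hence $G_\delta$ and $G$ are exactly the functionals of \cite{LNW}.

\section{The proof}

We need two elementary facts. Neither involves $\delta$ or the data.

\begin{lemma}\label{ext}
The restriction $v\mapsto v|_\Omega$ maps $H_0^1(\Omega_1)$ onto $H_B^1$,
and $T(v|_\Omega)=\av{\partial_zv}$.
\end{lemma}

\begin{proof}
If $v\in C_c^\infty(\Omega_1)$, then $v|_\Omega\in C_B^1$, and both sides
of the formula equal $v(\cdot,0)$. By density, $v|_\Omega\in H_B^1$ and the
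formula holds for all $v\in H_0^1(\Omega_1)$.

For surjectivity we reflect. Put $r(z)=\max\{z,-Mz\}$ and
\[
U=\{(x,z)\in D\times\R:\ r(z)<g(x)\},\qquad
E\vartheta(x,z)=\vartheta(x,r(z)).
\]
The set $U$ is open, and $\Omega\subset U\subset\Omega_1$ because $g\le M$.
Let $\vartheta\in C_B^1$. Then $w=E\vartheta$ is continuous on
$\overline U$, and it is $C^1$ with bounded gradient in
$U\setminus\{z=0\}$. So $w\in H^1(U)$, and a change of variables gives
$\|w\|_{H^1(U)}\le C(M)\|\vartheta\|_{H^1(\Omega)}$.

At a point of $\partial U$, either $x\in\partial D$ or $r(z)=g(x)$, so
$w=0$ there. The truncations $\operatorname{sgn}(w)(|w|-\varepsilon)^+$
therefore have compact support in $U$. They tend to $w$ in $H^1(U)$ as
$\varepsilon\to0$, so $w\in H_0^1(U)\subset H_0^1(\Omega_1)$. By density,
$E$ extends to a bounded map $H_B^1\to H_0^1(\Omega_1)$ with
$(E\vartheta)|_\Omega=\vartheta$.
\end{proof}

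\begin{lemma}\label{dense}
For every $f\in L_2(R)$ there are $\varphi_j\in C_c^\infty(R)$ with
$\partial_z\varphi_j\to f-\av f$ in $L_2(R)$.
\end{lemma}

\begin{proof}
Choose $f_j\in C_c^\infty(R)$ with $f_j\to f-\av f$ in $L_2(R)$. Then
$\av{f_j}\to0$ in $L_2(D)$. Fix $\rho\in C_c^\infty(-1,0)$ with
$\int\rho=1$, and set
\[
\varphi_j(x,z)=\int_{-1}^z\big(f_j(x,t)-\av{f_j}(x)\rho(t)\big)\,dt .
\]
The integrand is a test function with zero integral on each vertical
segment, so $\varphi_j\in C_c^\infty(R)$. Moreover,
$\partial_z\varphi_j=f_j-\av{f_j}\rho\to f-\av f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The identity.} Let $F_\delta$ be $G_\delta$ with $\sigma$ replaced by
$s$. By uniform continuity,
$\omega_\delta=\sup_{R_\delta}|\sigma/s-1|\to0$. For small $\delta$,
\begin{equation}\label{freeze}
(1-\omega_\delta)F_\delta\le G_\delta\le(1+\omega_\delta)F_\delta ,
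\end{equation}
so it suffices to prove (i) and (ii) for $F_\delta$.

The operator $S_\delta$ is a bi-Lipschitz change of variables, so it maps
$H_0^1(\Omega_1)$ onto $H_0^1(\Omega_\delta)$. Let $v\in H_0^1(\Omega_1)$
and put $q=\partial_z(v+k)\in L_2(R)$. Rescaling $z$ gives
\[
\delta\int_{R_\delta}s\,|\nabla S_\delta(v+k)|^2
=\int_Rs\,q^2+\delta^2\int_Rs\,|\nabla_x(v+k)|^2 .
\]
Now $\av{q^2}=\av q^2+\av{(q-\av q)^2}$, and
$\av q=T(v|_\Omega)+\av{\partial_zk}$ by Lemma~\ref{ext}. Since $s$ does
not depend on $z$, we obtain
\begin{equation}\label{key}
\boxed{\;F_\delta[S_\delta v]=G[v|_\Omega]
+\frac12\int_Rs\,\big|q-\av q\big|^2
+\frac{\delta^2}2\int_Rs\,|\nabla_x(v+k)|^2 .\;}
\end{equation}

\smallskip
\emph{Proof of \textup{(i)}.} We may assume that the lower limit is finite.
Pass to a sequence $\delta\to0$ that realizes it and has bounded energies.
Each $\vartheta_\delta$ vanishes outside $\Omega_\delta$, so $\vartheta=0$
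a.e.\ outside $\Omega$. Dropping the two squares in \eqref{key} gives
\begin{equation}\label{low}
G[\vartheta_\delta|_\Omega]\le F_\delta[\vartheta_\delta].
\end{equation}
Hence the gradients of $\vartheta_\delta|_\Omega$ are bounded in
$L_2(\Omega)$. So $\vartheta_\delta|_\Omega$ is bounded in the Hilbert
space $H_B^1$ and converges weakly there to $\vartheta$. On $H_B^1$ the
functional $G$ is convex and continuous, hence weakly lower semicontinuous.
Now \eqref{low} gives (i).

\smallskip
\emph{Proof of \textup{(ii)}.} If $G[\vartheta]=\infty$, take
$\vartheta_\delta=\vartheta$ and use (i). Otherwise Lemma~\ref{ext} gives
$v\in H_0^1(\Omega_1)$ with $v|_\Omega=\vartheta$. Apply Lemma~\ref{dense}
to $q=\partial_z(v+k)$, and put $v_j=v-\varphi_j\in H_0^1(\Omega_1)$. Then
$v_j|_\Omega=\vartheta$, and
\[
q_j:=\partial_z(v_j+k)=q-\partial_z\varphi_j\longrightarrow\av q
\quad\text{in }L_2(R),\qquad \av{q_j}=\av q .
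\]
Thus $\varepsilon_j=\frac12\int_Rs\,|q_j-\av{q_j}|^2\to0$. By \eqref{key}
and rescaling,
\[
F_\delta[S_\delta v_j]=G[\vartheta]+\varepsilon_j+\delta^2A_j,
\qquad
\|S_\delta v_j-\vartheta\|_{L_2(Q)}^2=\delta B_j ,
\]
where $A_j=\frac12\int_Rs\,|\nabla_x(v_j+k)|^2$ and $B_j=\int_Rv_j^2$ are
finite and independent of $\delta$. Let $j=j(\delta)\to\infty$ so slowly
that $\delta(A_j+B_j)\to0$. Then $\vartheta_\delta=S_\delta v_{j(\delta)}$
satisfies (ii).
\end{proof}

\section{Two complements}

Convergence of minimizers follows without any compact embedding.

\begin{corollary}
The functionals $G_\delta$ and $G$ have unique minimizers $\chi_\delta$ and
$\chi$. As $\delta\to0$, we have $G_\delta[\chi_\delta]\to G[\chi]$ and
$\chi_\delta|_\Omega\to\chi$ strongly in $H^1(\Omega)$.
\end{corollary}

\begin{proof}
For $\vartheta\in C_B^1$ we have
$\vartheta(x,z)=-\int_z^{g(x)}\partial_z\vartheta(x,t)\,dt$. By
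Cauchy--Schwarz and density,
$\|\vartheta\|_{L_2(\Omega)}\le M\|\partial_z\vartheta\|_{L_2(\Omega)}$ on
$H_B^1$. With this inequality and Poincar\'e's inequality on
$H_0^1(\Omega_\delta)$, the Lax--Milgram theorem gives unique minimizers.

Expanding the quadratic functional $G$ at its minimizer gives
$G[\vartheta]\ge G[\chi]+\frac12\|\nabla(\vartheta-\chi)\|_{L_2(\Omega)}^2$
for $\vartheta\in H_B^1$. By \eqref{freeze}, \eqref{low} and
Theorem~\ref{main}(ii) applied to $\chi$,
\[
(1-\omega_\delta)\Big(G[\chi]
+\tfrac12\|\nabla(\chi_\delta-\chi)\|_{L_2(\Omega)}^2\Big)
\le G_\delta[\chi_\delta]\le G[\chi]+o(1).
\]
Both convergences follow.
\end{proof}

\begin{remark}
Removing the segment property admits natural configurations. At each
$p\in\partial\Omega$, that property requires in particular a vector
$\xi=(\xi_x,\xi_z)$ with $p+t\xi\in\Omega$ for $0<t<1$. Suppose that
$x_0\in D$ is a boundary point of the contact set $\{g=0\}$, and that $g$
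is differentiable at $x_0$. Then $\nabla g(x_0)=0$, since $g\ge0$. At
$p=(x_0,0)$ we would need $0<t\xi_z<g(x_0+t\xi_x)=o(t)$, which is
impossible. So the segment property fails whenever a smooth plate touches
down on the layer. Theorem~\ref{main} covers this case.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
E.~Acerbi and G.~Buttazzo,
\emph{Reinforcement problems in the calculus of variations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 273--284.

\bibitem{AKK}
H.~Antil, A.~Kaltenbach and K.~L.~A. Kirk,
\emph{Modeling and analysis of an optimal insulation problem on non-smooth
domains}, arXiv:2503.11903.

\bibitem{BCF}
H.~Brezis, L.~A. Caffarelli and A.~Friedman,
\emph{Reinforcement problems for elliptic equations and variational
inequalities}, Ann. Mat. Pura Appl. (4) \textbf{123} (1980), 219--246.

\bibitem{CD}
P.~G. Ciarlet and P.~Destuynder,
\emph{A justification of the two-dimensional linear plate model},
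J. M\'ecanique \textbf{18} (1979), 315--344.

\bibitem{CNT}
E.~Cristoforoni, C.~Nitsch and C.~Trombetti,
\emph{On the classical reinforcement problem and optimisation},
arXiv:2602.17331.

\bibitem{GKL}
G.~Geymonat, F.~Krasucki and S.~Lenci,
\emph{Mathematical analysis of a bonded joint with a soft thin adhesive},
Math. Mech. Solids \textbf{4} (1999), 201--225.

\bibitem{LNW}
Ph.~Lauren\c{c}ot, K.~Nik and Ch.~Walker,
\emph{Reinforced limit of a MEMS model with heterogeneous dielectric
properties}, arXiv:1909.08904.

\bibitem{LNW2}
Ph.~Lauren\c{c}ot, K.~Nik and Ch.~Walker,
\emph{Convergence of energy minimizers of a MEMS model in the reinforced
limit}, arXiv:2011.11075.

\end{thebibliography}

\end{document}
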